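# Page Curves and Horizon Islands in AdS/WCFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the entropy of Hawking radiation carried by holographic warped CFT$_2$ matter by extremizing swing surfaces exactly. Earlier work on this system found an entropy which decreases forever, timelike islands, and an infrared-divergent transition time. We show that the surfaces behind these results are not extremal. Treating the brane as a cutoff surface, we classify all extremal swing surfaces for any non-negative tension and any static, monotonic dilaton. We find that (1) the entropy grows as $\frac c6\log(1+e^{2|t|/z_h})$ and saturates at exactly the coarse-grained entropy, (2) the island appears only after the Page time, is achronal, and ends exactly on the horizon, and (3) the Page time is independent of the infrared cutoff. We also treat an evaporating black hole at arbitrary evaporation rate, and show that its entropy curve rises and then strictly falls.

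## 1 Introduction

The island rule [2,3] recovers the Page curve of a black hole from semiclassical data. For a radiation region $\mathcal R$ coupled to two-dimensional gravity with dilaton $\varphi$, it reads

$$S(\mathcal R)=\min\,\underset{\mathcal I}{\rm ext}\left[\sum_{a\in\partial\mathcal I}\frac{\varphi(a)}{4G^{(2)}}+S_{\rm bulk}(\mathcal R\cup\mathcal I)\right].\tag{1.1}$$

When the matter is a holographic CFT$_2$, the second term is a length in AdS$_3$. For an eternal black hole, the growing Hartman-Maldacena surface [5] eventually gives way to a surface with an island, and the entropy saturates [4].

Cáceres, Kundu, Patra and Shashi [1] asked what happens when the matter is a holographic *warped CFT$_2$ (WCFT$_2$)* [6,7], which is neither Lorentz invariant nor unitary. Its entropies are computed by *swing surfaces* [8,9], in which a spacelike *bench* hangs from two null *ropes*. They truncated swing surfaces of the BTZ black hole at a probe brane, and reported:

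1. an entropy which decreases without bound after a phase transition,
2. islands at all times, the early ones being timelike,
3. a transition time which diverges with the size of $\mathcal R$.

They suggested that non-unitarity and non-locality are responsible, while cautioning that the method itself might be at fault.

To our knowledge, this question has remained open. Single-interval entropies in general states were found in [10], and pairs of intervals on one boundary were studied in [11,12]. Explicit AdS$_3$ swing surfaces, with ropes adapted to the flat limit, appear in [13]. Islands for black holes with warped asymptotics [14] are a separate problem.

In this work, we carry out the extremization in (1.1), under the prescription stated in Section 3.1. For radiation collected beyond a distance $b$ on both sides of a black hole of inverse temperature $2\pi z_h$, the renormalized entropy is

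$$S^{\rm ren}(t)=\min\left\{\frac c6\log\left(1+e^{2|t|/z_h}\right),\ \ 2S_{BH}+\frac{c\,b}{3z_h}\right\}.\tag{1.2}$$

This holds at all times and needs no large-$b$ or large-dilaton expansion. None of the three features above survives. We also address evaporation, which was left open in [1].

In Section 2, we find the bench between any two ropes and determine the entropy of two-sided intervals. In Section 3, we derive (1.2) and compare with [1]. In Section 4, we treat evaporation. Appendix A shows that our prescription obeys the standard holographic entropy inequalities.

## 2 Swing Surfaces in AdS$_3$/WCFT$_2$

We set the AdS radius and $z_h$ to $1$, so that $1/4G^{(3)}=c/6$.

### 2.1 Symmetries and Ropes: Review

We view AdS$_3$ as the group manifold $SL(2,\mathbb R)$,

$$g=\begin{pmatrix}A&X\\Y&D\end{pmatrix},\qquad AD-XY=1,\qquad ds^2=dX\,dY-dA\,dD.\tag{2.1}$$

The two-sided planar BTZ is the region $A=re^{\phi}$, $D=re^{-\phi}$ with $r>0$. Its horizons lie at $XY=0$. With $t$ future-directed on both sides, the exteriors are

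$$(X,Y)_{\rm right}=\sqrt{r^2-1}\,(e^{t},e^{-t}),\qquad (X,Y)_{\rm left}=-\sqrt{r^2-1}\,(e^{-t},e^{t}).\tag{2.2}$$

The UV cutoff is at $r=\Lambda$. We also use

$$U=\frac XD,\qquad V=\frac YD,\qquad Z=\frac1D,\qquad ds^2=\frac{dU\,dV+dZ^2}{Z^2},\tag{2.3}$$

together with $u=\log|U|$ and $v=\log|V|$. On the right boundary $(u,v)=(\phi+t,\phi-t)$, and on the left $(u,v)=(\phi-t,\phi+t)$. Along a spacelike slice through both boundaries, $U$ and $V$ increase from left to right.

The Compère-Song-Strominger (CSS) boundary conditions [7] preserve $SL(2,\mathbb R)\times U(1)$. The first factor multiplies $g$ on the left and acts on $U$. The second translates $v$ by $g\to g\,{\rm diag}(e^s,e^{-s})$.

Through each point pass exactly two null geodesics orthogonal to the $U(1)$ orbit. Those through points $p$ and $q$ include

$$\gamma_+(\lambda)=g_p\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad \gamma_-(\mu)=g_q\begin{pmatrix}1&0\\\mu&1\end{pmatrix}.\tag{2.4}$$

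A $+$ rope keeps $(A,Y)$ fixed, and a $-$ rope keeps $(X,D)$ fixed. In the right exterior, this means that $re^{\pm\phi}$ and $\sqrt{r^2-1}\,e^{\mp t}$ are constant along $\gamma_\pm$. These are the ropes of [1,9], now defined through any point of the geometry.

### 2.2 Benches between Arbitrary Ropes

The distance $d$ between two points obeys $2\cosh d={\rm tr}(g'^{-1}g)$. Let $M=g_q^{-1}g_p$, and denote its upper-left entry by

$$W(p,q)=A_pD_q-Y_pX_q=\frac{V_p(U_p-U_q)+Z_p^2}{Z_pZ_q}.\tag{2.5}$$

The matrix $\gamma_-^{-1}\gamma_+$ has upper-left entry $W$, off-diagonal entries $M_{12}+\lambda W$ and $M_{21}-\mu W$, and unit determinant. For $W\neq0$, it follows that

$$2\cosh d(\lambda,\mu)=W+\frac1W+\frac{(M_{12}+\lambda W)(M_{21}-\mu W)}{W}.\tag{2.6}$$

This has exactly one stationary point, at which $\gamma_+=\gamma_-\,{\rm diag}(W,1/W)$. For $W>0$, the bench is therefore a segment of a $U(1)$ orbit. Its length, signed along the orbit, is

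$$\ell=\log W(p,q).\tag{2.7}$$

For $W<0$, no spacelike geodesic joins the two stationary points.

If both ropes are of type $+$, then $2\cosh d={\rm tr}\,M+M_{21}(\lambda-\mu)$, which has no isolated stationary point. The same holds for two $-$ ropes. A bench must thus join ropes of opposite types.

Now place $p$ and $q$ on the cutoff surface, with $\Delta u=u_p-u_q$ and $\Delta v=v_p-v_q$. At large $\Lambda$,

$$W(p,q)=2\Lambda^2e^{\Delta v/2}\times\begin{cases}\sinh(\Delta u/2),&\text{same side},\\ \cosh(\Delta u/2),&\text{opposite sides}.\end{cases}\tag{2.8}$$

For a spacelike interval on one side, $W>0$ requires the $+$ rope to hang from the end with larger $v$. Then (2.7) reproduces the known thermal entropy [8,9].

### 2.3 Two-Sided Intervals

For endpoints on opposite sides, both assignments of ropes give a bench:

$$\ell=\log\left[2\Lambda^2\cosh(\Delta u/2)\right]\pm\tfrac12\Delta v.\tag{2.9}$$

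The sign could in principle depend on the endpoints. It is fixed by three properties required of an entropy.

1. *Continuity.* The sign must be constant on each of the connected sets $\Delta v>0$ and $\Delta v<0$. The last term in (2.9) is then one of the four functions $j(\Delta v)=\pm\Delta v/2$ or $\pm|\Delta v|/2$.

2. *CRT symmetry.* The thermofield double is invariant under $(U,V)\to(-U,-V)$. This exchanges the sides and reverses $\Delta v$, so $j$ is even.

3. *Strong subadditivity.* Take $p_1,p_2$ on the left and $q_1,q_2$ on the right, in this order along a slice. We need
$$\ell(p_1,q_1)+\ell(p_2,q_2)\geq\ell(p_1,q_2)+\ell(p_2,q_1).$$
Choose $v_{p_2}=v_{q_1}$ and $v_{p_1}=v_{q_2}=v_{q_1}+\delta$ with $\delta>0$. Let $u_{p_1}\to u_{p_2}$ and $u_{q_2}\to u_{q_1}$. The logarithms cancel, leaving $j(\delta)+j(-\delta)\geq0$.

Only $j=+|\Delta v|/2$ remains. One rule therefore covers all intervals: **the $+$ rope hangs from the end with larger $|V|$.**

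## 3 Warped Islands in a Braneworld

### 3.1 Doubly Holographic Setup

We keep the region $r\sinh\phi\geq-\sinh\sigma$, where $\sigma\geq0$. Its boundary is an AdS$_2$ brane with tension proportional to $\tanh\sigma$, and $\sigma=0$ is the probe brane of [1]. Using $(X,Y)$ as coordinates on the brane,

$$A=y-\sinh\sigma,\qquad D=y+\sinh\sigma,\qquad y=\sqrt{\cosh^2\sigma+XY}.\tag{3.1}$$

The brane's Kruskal coordinates are $(\mathcal U,\mathcal V)=(X,Y)/(y+\cosh\sigma)$. They join continuously onto $(U,V)$ in the baths.

The dilaton is static, and we write the area term as

$$\frac{\varphi}{4G^{(2)}}=\frac c6\,\Phi(XY),\qquad \Phi'\geq0,\qquad\Phi_h\equiv\Phi(0)\geq0.\tag{3.2}$$

In Jackiw-Teitelboim (JT) gravity $\Phi$ is linear in $y$, but we allow any smooth function obeying (3.2). The black hole entropy includes the BTZ horizon between $\phi=-\sigma$ and $\phi=0$, so $S_{BH}=\frac c6(\Phi_h+\sigma)$.

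Our prescription for evaluating (1.1) is the following.

1. As in [3], the brane is the cutoff surface of the matter theory in the gravitating region. Every endpoint of $\mathcal R\cup\mathcal I$ therefore carries a rope (2.4).

2. The endpoints are joined in non-crossing pairs. Each pair contributes the entropy $\frac c6\log W$ of the interval that it spans. The ropes follow the rule of Section 2.3, with $\mathcal V$ in place of $V$ on the brane.

3. For each pairing we extremize over the island endpoints, and we then take the smallest result.

These are assumptions, and we do not derive them from a replica path integral. Rule 2 is the usual holographic rule for several intervals. It gives complementary regions equal entropies, and it passes the checks of Appendix A. An alternative to it is examined in Section 3.4.

### 3.2 Radiation Surface Candidates

Let $\mathcal R$ be the region $\phi\geq b>0$ in both baths at time $t$, with endpoints $b_L$ and $b_R$. We renormalize by subtracting $\log\Lambda$ from the length for each bath endpoint.

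#### 3.2.1 Hartman-Maldacena Swing

With no island, $b_L$ is joined to $b_R$. From (2.5), $W=\Lambda^2+(\Lambda^2-1)e^{2|t|}$, so the renormalized length is

$$H(t)=\log\left(1+e^{2|t|}\right).\tag{3.3}$$

The product $r^2=AD$ is constant on a $U(1)$ orbit, and on this bench it equals $\Lambda^2/W$. The bench thus lies behind the horizon, at $r=(1+e^{2|t|})^{-1/2}$.

#### 3.2.2 Island Swings

Next, join a brane point $(X,Y)$ to either bath endpoint, whose coordinates we label by $b$. Suppose first that the bath endpoint carries the $+$ rope. We must extremize

$$F=\Phi(XY)+\log W,\qquad W=A_b\,(y+\sinh\sigma)-Y_bX.\tag{3.4}$$

With $\Gamma=\Phi'+A_b/(2yW)$, the conditions are

$$\partial_YF=X\,\Gamma=0,\qquad \partial_XF=Y\,\Gamma-\frac{Y_b}{W}=0.\tag{3.5}$$

Since $Y_b\neq0$, the second condition forces $\Gamma\neq0$, and the first then gives $X=0$. **The endpoint lies exactly on the horizon, whatever the dilaton profile.**

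At $X=0$, we have $W=A_be^{\sigma}=\Lambda e^{b+\sigma}$ and $\Gamma=\Phi'(0)+(1+e^{2\sigma})^{-1}$. The second condition then fixes $Y$. Using $Y_b/A_b\to1/U_b$ at large $\Lambda$, the unique solution is

$$(\mathcal U,\mathcal V)=\left(0,\frac{\alpha_+}{U_b}\right),\qquad F^{\rm ren}=P(b)\equiv\Phi_h+\sigma+b,\tag{3.6}$$

where

$$\alpha_\pm=\frac{1}{1+(1+e^{\pm2\sigma})\,\Phi'(0)}\leq1.\tag{3.7}$$

Because $U_bV_b=e^{2b}>1$, this solution has $|\mathcal V|<|V_b|$, as our choice of ropes requires.

The surface is simple to describe. The $-$ rope runs along the brane's horizon. The bench follows the BTZ horizon $X=0$ from $\phi=-\sigma$ to $\phi=b+\log\Lambda$. The $+$ rope returns to the bath through $\phi>0$. No part lies behind the brane.

Suppose instead that the brane point carries the $+$ rope, so that $W=D_b(y-\sinh\sigma)-X_bY$. The same steps give the unique solution

$$(\mathcal U,\mathcal V)=(\alpha_-U_b,\,0),\qquad F^{\rm ren}=\Phi_h-\sigma-b.\tag{3.8}$$

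This choice of ropes requires $|\mathcal V|\geq|V_b|$, so (3.8) is not a candidate.

#### 3.2.3 Absence of Other Candidates

It remains to consider two brane points $p$ and $q$ joined to each other, for which

$$F=\Phi(X_pY_p)+\Phi(X_qY_q)+\log(A_pD_q-Y_pX_q).\tag{3.9}$$

Define $\Gamma_p=\Phi'+D_q/(2y_pW)$ and $\Gamma_q=\Phi'+A_p/(2y_qW)$, both of which are positive. The four conditions are

$$Y_p\Gamma_p=0,\qquad X_q\Gamma_q=0,\qquad X_p\Gamma_p=\frac{X_q}W,\qquad Y_q\Gamma_q=\frac{Y_p}W.\tag{3.10}$$

They place both points at the bifurcation point $X=Y=0$. Such a pair spans no interval, and only adds $2\Phi_h\geq0$.

The generalized entropy is a sum over pairs, and each pair is extremized independently. Our list is therefore complete, even when islands with several components are allowed. Either $b_L$ is joined to $b_R$, or both are joined to the brane by (3.6).

### 3.3 Page Curve and Islands

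Comparing the two candidates gives

$$S^{\rm ren}(t)=\frac c6\min\{H(t),\,2P(b)\},\tag{3.11}$$

which is (1.2). The thermal entropy density of the bath is $c/6$. The plateau is thus exactly the coarse-grained entropy of the two black holes and the two bath segments outside $\mathcal R$.

Provided $2P(b)>\log2$, there is no island for $|t|<t_P$. Restoring $z_h$,

$$t_P=\frac{z_h}2\log\left[\exp\left(\frac{12S_{BH}}c+\frac{2b}{z_h}\right)-1\right]\approx b+\frac{6z_hS_{BH}}{c}.\tag{3.12}$$

For $|t|>t_P$, the island is

$$\mathcal I=\left\{\mathcal U=0,\ \ -\alpha_+e^{t-b}\leq\mathcal V\leq\alpha_+e^{-t-b}\right\}.\tag{3.13}$$

This is a null segment of the horizon. The bath endpoints are at $(-e^{b-t},-e^{b+t})$ and $(e^{b+t},e^{b-t})$, so both are spacelike separated from it. Hence $\mathcal R\cup\mathcal I$ is achronal.

We can also treat the regulated region of [1], namely $b\leq\phi\leq b+l$ on each side. The two outer endpoints may be joined to each other, with length $H(t)$. Each interval may also be closed by its own swing, with length $\log(e^l-1)$.

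If an outer endpoint is joined to the brane, non-crossing forces the inner endpoint on that side to be joined to it too. This costs $P(b)+P(b+l)>\log(e^l-1)$, so it never dominates. For every $l$, we obtain

$$S^{\rm ren}_l(t)=\frac c6\min\left\{2H(t),\ \ H(t)+2P(b),\ \ 2\log(e^l-1)\right\}.\tag{3.14}$$

The extra $H(t)$ is the growth of entanglement across the far ends of $\mathcal R$, which also occurs for CFT matter. Once $\log(e^l-1)>2P(b)$, the island appears at the time (3.12), independently of $l$. The limit $l\to\infty$ is finite at each $t$.

### 3.4 Differences from Earlier Results

In [1], swing surfaces are built without the brane and then truncated at $\phi=0$. This procedure does not evaluate (1.1), for three reasons.

1. *The truncated exterior bench is not extremal.* Time translation of its brane endpoint preserves both the brane and the dilaton. The bench has unit tangent $\partial_\phi-\partial_t$, so its length changes at the rate $|(\partial_\phi-\partial_t)\cdot\partial_t|=r^2-1$. The bench of [1] meets the brane at $r>1$ for every finite $l$. It is this endpoint which makes the islands there timelike.

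2. *The Hartman-Maldacena bench of [1] is not extremal.* By Section 2.2, the only extremal benches between the two sides have renormalized lengths $\log(1+e^{\pm2t})$. Both are positive and independent of $l$. The slope $-2$ found in [1] is only the $t\to-\infty$ behavior of one of them. Taking the left rope to be the mirror image of the right one does not help. The two then meet on the plane $X+Y=0$ of AdS$_3$, and that intersection is the only stationary point of their distance.

3. *Truncation removes half of the UV divergence.* Four bath endpoints require $4\log\Lambda$, whereas the truncated areas contain $2\log\Lambda$. A divergence at an endpoint in the bath should not depend on a distant black hole.

For the last reason, we do not truncate the surface of Section 3.2.1. Any part of it behind the brane is an auxiliary device for computing $S_{\rm bulk}$. All of it has $A>0$ and $D\leq\Lambda e^{-b}$, so at finite cutoff it stays in the physical region whenever $\Lambda e^{-b}\leq2\sinh\sigma$.

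One may also replace rule 2 by fixing each rope locally, with $+$ at every right endpoint of $\mathcal R\cup\mathcal I$ and $-$ at every left endpoint. This keeps the rope that [1] attaches to $b_R$. It also mimics twist operators of fixed charge [11], for which $v$ drops out of the mutual information, although complementary regions no longer have equal entropies.

Our classification covers this case as well. The Hartman-Maldacena length is $\log(1+e^{2t})$. The left island endpoint is (3.6), and the right one is (3.8). Thus

$$S^{\rm ren}_{\rm fixed}(t)=\frac c6\min\left\{\log(1+e^{2t}),\ 2\Phi_h\right\}.\tag{3.15}$$

The island now runs from $(0,-\alpha_+e^{t-b})$ to $(\alpha_-e^{t+b},0)$, so it is strictly spacelike and crosses the interior. The choice of rule affects the height of the plateau and the shape of the island. Under both rules, for $t\geq0$, the entropy grows identically and saturates, and the island ends on the horizon and is not timelike.

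## 4 Warped Evaporation

CSS boundary conditions fix the $vv$ component of the stress tensor and leave the $uu$ component free. In the left bath, $v$ is advanced time. They therefore fix the incoming flux while allowing any outgoing flux, which is what is needed for a hot black hole to evaporate.

### 4.1 Evaporating Background

We now specialize to JT gravity in the Planck brane limit $\sigma\gg1$ of [3]. As in [1], the dilaton is assumed to couple to the matter stress tensor in the usual way. At $t=0$, we heat the left black hole with a null shell of negligible entropy, released at the interface.

The resulting background is that of Hollowood and Kumar [15], who studied CFT matter in the limit of slow evaporation. In the left bath, $V=-e^{t+\phi}$ and $U=f(t-\phi)$. Here $f=-e^{-t}$ for $t<0$, and energy balance gives

$$L(t)\equiv-\tfrac12\{f,t\}=\tfrac14+E\,e^{-kt}\,\theta(t).\tag{4.1}$$

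The constant $E>0$ measures the shell's energy, and $k>0$ is the evaporation rate. Both are arbitrary below.

The unit-radius brane metric is

$$ds_2^2=-\frac{4f'(v)\,dU\,dv}{(U-f(v))^2}=-4(w^2-L)\,dv^2+4\,dv\,dw,\qquad w=\frac{f''(v)}{2f'(v)}+\frac{f'(v)}{U-f(v)}.\tag{4.2}$$

Since $\nabla_i\nabla_jw=w\,g_{ij}-L'\,\partial_iv\,\partial_jv$, the JT equations are solved by $\Phi=\Phi_0+w/k$. In equilibrium, the horizon is at $w=1/2$ and $\Phi_h=\Phi_0+1/(2k)$.

The functions $\xi=1/\sqrt{f'}$ and $\chi=-f/\sqrt{f'}$ solve $\psi''=L\psi$, and they equal $e^{t/2}$ and $e^{-t/2}$ for $t<0$. Their logarithmic derivatives $m$ obey $m'=L-m^2\geq\frac14-m^2$. By comparison with the constant solutions $m=\pm\frac12$, both functions stay positive, and

$$\xi'/\xi\geq\tfrac12,\qquad\chi'/\chi\geq-\tfrac12.\tag{4.3}$$

### 4.2 Radiation Surface Candidates

The bulk is still (2.3), so (2.5) applies. We take $t\geq0$ and define $\tau=t-b$. We compare the empty island with single-interval islands whose ends are joined to the bath endpoints on their own sides. Unlike in Section 3, we do not classify other configurations.

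The cutoff at $b_L$ is $Z^2=f'(\tau)e^{t+b}/\Lambda^2$. The Hartman-Maldacena length becomes

$$H(t)=\log\left[e^{\tau/2}\chi(\tau)+e^{t+b}e^{\tau/2}\xi(\tau)\right].\tag{4.4}$$

By (4.3), it increases strictly and without bound.

The right island endpoint is unaffected by the shell and contributes $P(b)$. For the left endpoint, matching $dU\,dV/Z^2$ to $\frac14e^{2\sigma}ds_2^2$ gives

$$\frac1Z=\frac{e^{\sigma-v/2}\sqrt{f'(v)}}{U-f(v)}.$$

Substituting into (2.5), we find

$$F^{\rm ren}(v,w)=\Phi_0+\sigma+\frac wk+\frac{t+b-v}2+\log\left[-K'(v)-wK(v)\right],\tag{4.5}$$

where

$$K(v)=\frac{f(\tau)-f(v)}{\sqrt{f'(\tau)f'(v)}},\qquad K''=LK,\qquad K(\tau)=0,\qquad K'(\tau)=-1.\tag{4.6}$$

Let $w_b=-K'/K$. For $v<\tau$, this function is positive, obeys $w_b'=w_b^2-L$, and diverges only at $v=\tau$.

Stationarity in $w$ requires $K>0$, hence $v<\tau$, and gives $w=w_b-k$. Stationarity in $v$ then gives $w\,w_b=L+k/2$. The exact solution is

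$$w=h(v)-k,\qquad w_b(v)=h(v),\qquad h\equiv\frac k2+\sqrt{L+\frac k2+\frac{k^2}4}.\tag{4.7}$$

The first equation defines a curve which is independent of $\mathcal R$ and tends to the apparent horizon $w=\sqrt L$ as $k\to0$. The second selects a point on this curve. Since $w_b>w\geq\frac12\geq-\chi'/\chi$, the endpoint satisfies $f(\tau)<U\leq0$. Thus $\mathcal R\cup\mathcal I$ is again achronal.

To count solutions, define $\mathcal G(v)=F^{\rm ren}(v,w_b-k)$. Then

$$k\,\mathcal G'=(w_b-h)(w_b+h-k),\tag{4.8}$$

and the second factor is positive. We have $\mathcal G\to+\infty$ as $v\to\tau$, and also as $v\to-\infty$, where $w_b\to\frac12$ and $\mathcal G'\to-1$. At $v=0$, $\mathcal G'$ jumps downward, so there is no minimum there. Hence a solution always exists, and the dominant one is the global minimum of $\mathcal G$. Its value is continuous in $t$.

At any solution, $(w_b-h)'=kh+k/2-h'>0$, because $h'\leq0$ away from $v=0$. There is therefore at most one *early* solution, with $v<0$, and at most one *late* solution, with $v>0$.

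For $\tau>0$, the early solution exists exactly when $w_b(0)>h(0^-)$, and the late one exactly when $w_b(0)<h(0^+)$. As $w_b(0)$ decreases with $\tau$, the early solution exists on an initial time interval, and the late solution persists once it has appeared.

Finally, suppose that $w_b(v_0)\geq h(v_0)$ for some $v_0\geq0$. For $v>v_0$, we have $w_b'\geq(w_b-h(v_0))^2+k/2$. Integrating up to the divergence of $w_b$ gives

$$\tau-v_0\leq\pi/\sqrt{2k}.\tag{4.9}$$

So the late solution exists once $\tau>\pi/\sqrt{2k}$, and its $v$ stays within that distance of $\tau$.

### 4.3 Entropy Curve

At a stationary point, only the explicit time dependence of $F^{\rm ren}$ contributes to its derivative. Let $\psi(s)=(U-f(s))/\sqrt{f'(s)}$, with $U$ evaluated at the endpoint. This solves $\psi''=L\psi$ and is positive for $s\leq\tau$. Since $W\propto e^{t/2}\psi(\tau)$,

$$\frac{dF^{\rm ren}}{dt}=\frac12+\frac{\psi'(\tau)}{\psi(\tau)}.\tag{4.10}$$

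The early solution has $w=\frac12$, so $U=0$ and $\psi=\chi$. By (4.3), its entropy never decreases. It starts at $P(b)$ and exceeds this value once $\tau>0$.

For the late solution, consider $Q=\psi'K'-L\psi K$, which obeys $Q'=-L'\psi K$. The Wronskian $\psi'K-\psi K'$ is constant, and evaluating it at $v$ and at $\tau$ gives $k\,\psi(v)K(v)=\psi(\tau)$. Therefore

$$Q(v)=(w\,w_b-L)\,\psi(v)K(v)=\tfrac12\psi(\tau),\qquad Q(\tau)=-\psi'(\tau).\tag{4.11}$$

Integrating $Q'$ from $v$ to $\tau$ and using (4.10), we obtain

$$\frac{dF^{\rm ren}}{dt}=-\frac{kE}{\psi(\tau)}\int_v^\tau ds\,e^{-ks}\,\psi(s)K(s)<0.\tag{4.12}$$

As $t\to\infty$, (4.9) shows that $L\to\frac14$ uniformly on the interval $[v,\tau]$, whose length is bounded. Then $w\to\frac12$ and $e^{(\tau-v)/2}(-K'-wK)\to1$, so (4.5) tends to $P(b)$.

The late solution thus replaces the early one exactly once, and it eventually falls below the Hartman-Maldacena swing as well. We conclude that, for every $E$ and $k$, the entropy

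$$S^{\rm ren}(t)=\frac c6\min\left\{H(t),\ P(b)+\min_v\mathcal G\right\}\tag{4.13}$$

is non-decreasing up to a single turning time and strictly decreasing afterwards. It approaches the equilibrium plateau of (1.2). This is the Page curve of a black hole relaxing to the temperature of its bath.

## 5 Conclusions

We have reduced swing surfaces in AdS$_3$/WCFT$_2$ to the matrix element (2.5), and used it to extremize the generalized entropy of warped radiation exactly. Both the eternal and the evaporating black hole have Page curves. The unbounded decrease, timelike islands and infrared divergence of [1] disappear upon extremization. At leading order in $c$, these entropy curves therefore show no sign of the matter's non-unitarity.

The warped symmetry does leave two marks. In equilibrium, the island ends exactly on the horizon, whereas for CFT matter it ends outside [4]. During evaporation, it ends on a curve fixed by the geometry alone.

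Two questions remain.

- A replica derivation on the brane would test the rules of Section 3.1 and decide between the plateaus (3.11) and (3.15).
- The negative-norm states of the WCFT$_2$ may be visible in Rényi entropies or in $1/c$ corrections, which we have not computed.

## Appendix A: Entropy Inequalities

We show that rule 2 of Section 3.1 obeys strong subadditivity and monogamy of mutual information. We consider regions on a common spacelike slice, with finitely many endpoints, all in the baths. The argument uses the standard decomposition of circular metrics [17]; see [18] for a related result in AdS$_3$/CFT$_2$.

Up to terms depending on a single endpoint, Section 2 gives

$$\ell_{pq}=\log|U_p-U_q|+\tfrac12|v_p-v_q|.\tag{A.1}$$

For four points in order along the slice, we claim that

$$\ell_{13}+\ell_{24}\geq\max\{\ell_{12}+\ell_{34},\ \ell_{14}+\ell_{23}\}.\tag{A.2}$$

Single-endpoint terms cancel. The first term of (A.1) satisfies (A.2) because $U_{13}U_{24}=U_{12}U_{34}+U_{14}U_{23}$, with all three products positive.

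For the second term, $|v_p-v_q|$ is the measure of the set of $s$ for which exactly one of $p,q$ lies in $\{|V|<e^s\}$. Each such region is an interval of the slice. If it contains two of the four points, these are consecutive, and it contributes the maximal value $2$ to the left side. Otherwise, it contributes equally to all three sums. This proves (A.2).

Now place all the endpoints in order on a circle, and set $\ell_{ii}=0$. Join the gap $(i,i+1)$ to each other gap $(j,j+1)$ by a chord of weight

$$\omega_{ij}=\tfrac12\left(\ell_{ij}+\ell_{i+1,j+1}-\ell_{i,j+1}-\ell_{i+1,j}\right).\tag{A.3}$$

For non-adjacent gaps, $\omega_{ij}\geq0$ by (A.2). For adjacent gaps, $\omega_{ij}=\log\Lambda+O(1)>0$. The total weight of the chords separating $p$ from $q$ telescopes to $\ell_{pq}$.

Define the length of a curve in the disk as the total weight of the chords it crosses. The shortest curve from $p$ to $q$ is then the straight one, of length $\ell_{pq}$. The minimum over non-crossing pairings is consequently the minimal length homologous to the region in this disk. The cut-and-paste proofs of strong subadditivity and monogamy [16] use only positivity and additivity of length, so they apply unchanged.
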